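# A short proof of Norbury's theorem on the stationary Gromov–Witten invariants of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norbury proved that the normalised stationary invariants of $\mathbb P^N$ are quasi-polynomial in the descendant indices $m_i\ge 3g-1$, with $\psi$-class intersection numbers as top coefficients. We prove this by restricting the string equation to a section of the universal curve. This gives a first-order recursion, at fixed genus and fixed number of points, whose solution is the quasi-polynomial. The formula holds for all $m_i\ge0$, as Norbury expected, and it also gives his interpretation of the values at negative integers.

## 1. Introduction

Fix $N\ge1$ and put $r=N+1$. Let $\omega$ be the hyperplane class of $X=\mathbb P^N$ and let $pt=\omega^N$. We write $\Psi_i$ for the cotangent line classes on $\overline M_{g,n}(X,d)$ and $\psi_i$ for those on $\overline M_{g,n}$. An insertion $\tau_m(\gamma)$ at the $i$th point is the class $\Psi_i^m\,ev_i^*\gamma$. The invariant $\langle\cdots\rangle_{g,d}$ is the integral of the product of the insertions over the virtual class, and $\langle\cdots\rangle_g$ is its sum over $d$.

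Let $n\ge1$ and $2g-2+n>0$. For $m\in\mathbb Z_{\ge0}^n$ define

$$
p_{g,n}(m)=\Big\langle\prod_{i=1}^n c(m_i)\,\tau_{m_i}(pt)\Big\rangle_g,
\qquad\text{where}\quad c(x)=\prod_{j=1}^x\lceil j/r\rceil .
$$

Write $|m|=\sum m_i$. The virtual dimension is $rd+(N-3)(1-g)+n$, so $p_{g,n}(m)$ vanishes unless

$$
|m|\equiv 2(2g-2+n)\pmod r. \tag{1}
$$

Call a coset of $r\mathbb Z^n$ in $\mathbb Z^n$ *admissible* if it satisfies (1).

**Theorem.**

(a) *There is a unique function $P_{g,n}:\mathbb Z^n\to\mathbb Q$ that is polynomial on each coset of $r\mathbb Z^n$ and equals $p_{g,n}$ on $\mathbb Z^n_{\ge0}$. It is symmetric, and it vanishes on the non-admissible cosets.*

(b) *On each admissible coset $P_{g,n}$ has degree exactly $3g-3+n$. For $|k|=3g-3+n$, its coefficient of $m_1^{k_1}\cdots m_n^{k_n}$ is*

$$
(N+1)^{3-2g-n}\int_{\overline M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.
$$

(c) *The equality $P_{g,n}=p_{g,n}$ extends to all $m_i\ge -N$ if, for $m_i<0$, the insertion $c(m_i)\tau_{m_i}(pt)$ is read as $\tau_0(\omega^{N+m_i})$.*

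### Previous results

Parts (a) and (b), in the range $m_i\ge3g-1$, are the main theorem of Norbury [N]. He also proved (c) with the stationary indices in that range. He noted that the restriction can be dropped for $g\le1$ and weakened for $g=2$, and he expected it to be unnecessary in general.

His is the only published proof I know for all $N$ and $g$. It starts from formulas for the genus zero one- and two-point invariants. It then proves a more general statement by a triple induction, using the genus zero topological recursion relation and the higher genus relations of Eguchi and Xiong [EX, Ga]. The top coefficients come from comparing this induction with one for an auxiliary "$N=0$" theory. Part (c) takes a further induction.

For $N=1$, Norbury and Scott [NS] treated $g\le1$. Their all-genus spectral curve conjecture was proved in [DOSS] using Givental's formula. Lysov [L1, L2] reproved the case $N=1$, $g\le1$ using a mirror Landau–Ginzburg theory and the Kontsevich–Manin map.

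For general $N$, Zinger [Z] obtained a structure formula for all descendant invariants by virtual localisation. For point insertions it has the same shape as formula (8) below, with graph sums as coefficients. So the unrestricted form of (a) can also be extracted from that much longer computation.

### What is new

The contribution is the proof. One identity, Lemma 1, gives a closed formula for $P_{g,n}$ from which all three parts are read off. The inputs are the splitting, string and divisor axioms and the small quantum product of $\mathbb P^N$. No higher genus recursion relation, auxiliary theory, localisation or mirror theorem is used.

Lemma 1 is a class-valued instance of the Kontsevich–Manin relation between descendants and ancestors [KM, Theorem 1.2], and the idea of expanding in the classes $\psi_i$ is theirs. One could also reach (8) by combining their theorem with the known two-point function of $\mathbb P^N$. We assume neither. Restricting the string equation to a section gives the relation directly, without mixed correlators or a comparison of cotangent lines under stabilisation. In our normalisation it has one unknown coefficient, and the relation itself shows that this coefficient is $1$. This last step adapts the use of the divisor equation in [KM, §1.5] and [N].

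The number $r^g$ in Lemma 2 is the known virtual Tevelev degree of $\mathbb P^N$ (see [BP]). We include its standard short proof.

## 2. Notation and standard facts

For $x\in\mathbb Z$ write $x=r\lfloor x/r\rfloor+\bar x$ with $0\le\bar x\le N$. Arrange the primary and stationary insertions in one sequence, indexed by complex degree:

$$
\theta_x=\tau_0(\omega^x)\quad(0\le x\le N),
\qquad
\theta_x=c(x-N)\,\tau_{x-N}(pt)\quad(x\ge N).
$$

Set $\tau_{-1}=0$ as usual. Since $\lceil (x-N)/r\rceil=\lfloor x/r\rfloor$,

$$
\text{the operation }\tau_m\mapsto\tau_{m-1}\text{ sends }\theta_x\text{ to }\lfloor x/r\rfloor\,\theta_{x-1}. \tag{2}
$$

Here and below, terms with coefficient $\lfloor x/r\rfloor=0$ are omitted.

Let $\rho:\overline M_{g,n}(X,d)\to\overline M_{g,n}$ forget the map and stabilise the curve. For $a\in\mathbb Z_{\ge0}^n$ put

$$
Z_d(a)=\theta_{a_1}\cdots\theta_{a_n}\cap[\overline M_{g,n}(X,d)]^{vir},
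\qquad
\Omega_{g,n}(a)=\sum_{d\ge0}\rho_*Z_d(a)\in H^*(\overline M_{g,n},\mathbb Q).
$$

The $d$th summand has complex cohomological degree

$$
|a|+N(g-1)-rd, \tag{3}
$$

so the sum is finite. By definition,

$$
p_{g,n}(m)=\int_{\overline M_{g,n}}\Omega_{g,n}(m_1+N,\dots,m_n+N). \tag{4}
$$

With the convention in (c), this holds for all $m_i\ge-N$.

We use four standard facts.

**(A) Quantum product** [FuP]. For $b\in\{0,\dots,N\}^3$, the number $\Omega_{0,3}(b)$ is $1$ if $|b|\equiv N\pmod r$, and $0$ otherwise. This is the usual presentation $\mathbb Q[\omega]/(\omega^r-1)$ of the small quantum cohomology at $q=1$.

**(B) Splitting** [B, Axioms II, III, V]. The pullbacks of $\Omega_{g,n}(a)$ under the separating and non-separating gluing maps are, respectively,

$$
\sum_{s=0}^N\Omega_{g',n'+1}(a',s)\otimes\Omega_{g'',n''+1}(a'',N-s)
\qquad\text{and}\qquad
\sum_{s=0}^N\Omega_{g-1,n+2}(a,s,N-s).
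$$

Here $a'$ and $a''$ are the entries of $a$ on the two components. The cited axioms are identities of virtual classes. They apply to descendants because gluing stable maps does not change the cotangent lines at the markings.

**(C) Genus zero string and divisor equations** [P]. For $d\ge1$, $m\ge0$ and $\gamma\in H^*(X)$,

$$
\langle\tau_{m+1}(pt),1,\gamma\rangle_{0,d}=\langle\tau_m(pt),\gamma\rangle_{0,d},
\qquad
\langle\tau_m(pt),\omega,\gamma\rangle_{0,d}=d\,\langle\tau_m(pt),\gamma\rangle_{0,d}.
$$

The second equation has no correction term because $\omega\cup pt=0$.

**(D) String equation for classes.** Let $\pi:\overline M_{g,n+1}\to\overline M_{g,n}$ be the universal curve, with sections $\sigma_1,\dots,\sigma_n$. Let $e_i$ be the $i$th unit vector. Then

$$
\Omega_{g,n+1}(a,0)=\pi^*\Omega_{g,n}(a)+\sum_{i=1}^n\lfloor a_i/r\rfloor\,\sigma_{i*}\Omega_{g,n}(a-e_i).
$$

This is usually stated after integration, so we recall its proof. Let $\tilde\pi:\overline M_{g,n+1}(X,d)\to\overline M_{g,n}(X,d)$ be the universal curve. Its sections $\tilde\sigma_i$ have disjoint images $E_i$, and $\tilde\pi^*$ preserves the virtual class [B, Axiom IV]. The usual relations $\Psi_i=\tilde\pi^*\Psi_i+E_i$ and $\Psi_iE_i=0$ give

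$$
\Psi_i^m=\tilde\pi^*\Psi_i^m+E_i\,\tilde\pi^*\Psi_i^{m-1}\qquad(m\ge1).
$$

Multiplying over $i$ and using (2), we obtain

$$
Z_d(a,0)=\tilde\pi^*Z_d(a)+\sum_i\lfloor a_i/r\rfloor\,\tilde\sigma_{i*}Z_d(a-e_i).
$$

Now apply $\rho_*$, using $\rho\tilde\sigma_i=\sigma_i\rho$ and $\rho_*\tilde\pi^*=\pi^*\rho_*$. The last identity follows from flat base change for cycles. Indeed, the map from $\overline M_{g,n+1}(X,d)$ to the fibre product of $\rho$ and $\pi$ is fibrewise the contraction $C\to C^{st}$, which has degree one over every component of $C^{st}$.

## 3. Proof of the theorem

**Lemma 1.** *For every $a\in\mathbb Z^n_{\ge0}$ and every $i$,*

$$
\Omega_{g,n}(a)=\Omega_{g,n}(a_1,\dots,\bar a_i,\dots,a_n)+\lfloor a_i/r\rfloor\,\psi_i\,\Omega_{g,n}(a-e_i). \tag{5}
$$

*Proof.* Pull (D) back by $\sigma_i$. We have $\pi\sigma_i=\mathrm{id}$, the sections are disjoint, and the normal bundle of $\sigma_i$ has first Chern class $-\psi_i$. So the right side becomes

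$$
\Omega_{g,n}(a)-\lfloor a_i/r\rfloor\,\psi_i\,\Omega_{g,n}(a-e_i).
$$

The section $\sigma_i$ is also the gluing map $\overline M_{g,n}\times\overline M_{0,3}\to\overline M_{g,n+1}$ that puts the markings $i$ and $n+1$ on a rational tail. By (B), the left side becomes

$$
\sum_{s=0}^N\Omega_{g,n}(a_1,\dots,s,\dots,a_n)\;\Omega_{0,3}(a_i,0,N-s).
$$

Since $\overline M_{0,3}$ is a point, (3) shows that degree $d$ contributes to the last factor only if $a_i=rd+s$. This forces $s=\bar a_i$ and $d=\lfloor a_i/r\rfloor$. Putting $u(x)=\Omega_{0,3}(x,0,N-\bar x)$, we get

$$
\Omega_{g,n}(a)=u(a_i)\,\Omega_{g,n}(a_1,\dots,\bar a_i,\dots,a_n)+\lfloor a_i/r\rfloor\,\psi_i\,\Omega_{g,n}(a-e_i). \tag{6}
$$

It remains to show that $u(x)=1$. For $x\le N$ this is (A). For $x>N$, put $d=\lfloor x/r\rfloor\ge1$. Then (2) and the two equations in (C) give

$$
u(x)=d\,\langle\theta_{x-1},\omega^{N-\bar x}\rangle_{0,d}=\Omega_{0,3}(x-1,1,N-\bar x).
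$$

Apply (6) to the right side. Since $\psi_1=0$ on $\overline M_{0,3}$, we get

$$
u(x)=u(x-1)\,\Omega_{0,3}(\overline{x-1},1,N-\bar x)=u(x-1),
$$

where the last equality is (A). Hence $u(x)=1$ for all $x\ge0$. ∎

**Lemma 2.** *Let $b\in\{0,\dots,N\}^n$. The component $T_{g,n}(b)$ of $\Omega_{g,n}(b)$ in $H^0(\overline M_{g,n})=\mathbb Q$ is $r^g$ if $|b|\equiv g-1\pmod r$, and $0$ otherwise.*

*Proof.* Pullback preserves the $H^0$ component, so we may compute it with (B). The case $(g,n)=(0,3)$ is (A), since $N\equiv-1\pmod r$. For $n\ge4$, splitting off the last two markings gives

$$
T_{0,n}(b)=T_{0,n-1}(b_1,\dots,b_{n-2},\overline{b_{n-1}+b_n}),
$$

which settles genus zero. For $g\ge1$ we have $T_{g,n}(b)=\sum_{s=0}^NT_{g-1,n+2}(b,s,N-s)$. By induction, each of these $r$ terms is $r^{g-1}$ if $|b|+N\equiv g-2$, and $0$ otherwise. ∎

*Proof of the Theorem.* Iterate (5) in the $i$th entry, until that entry is at most $N$. This gives

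$$
\Omega_{g,n}(a)=\sum_{k\ge0}\Bigg(\prod_{j=0}^{k-1}\Big\lfloor\frac{a_i-j}{r}\Big\rfloor\Bigg)\psi_i^k\;\Omega_{g,n}(a_1,\dots,\overline{a_i-k},\dots,a_n). \tag{7}
$$

We may sum over all $k\ge0$ because every term beyond the last step of the iteration contains a zero factor.

Apply (7) in each entry of (4), and put $\delta=3g-3+n=\dim\overline M_{g,n}$. We find that, for all $m_i\ge-N$, the number $p_{g,n}(m)$ equals

$$
P_{g,n}(m):=\sum_{\substack{k\in\mathbb Z^n_{\ge0}\\ |k|\le\delta}}
\Bigg(\prod_{i=1}^n\prod_{j=0}^{k_i-1}\Big\lceil\frac{m_i-j}{r}\Big\rceil\Bigg)
\int_{\overline M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\;\Omega_{g,n}(b),
\qquad b_i=\overline{m_i+N-k_i}. \tag{8}
$$

This formula defines $P_{g,n}$ on all of $\mathbb Z^n$.

Fix a coset of $r\mathbb Z^n$. On it, each integral in (8) is constant, and each factor $\lceil(m_i-j)/r\rceil$ is $m_i/r$ plus a constant. So $P_{g,n}$ is a polynomial of degree at most $\delta$ on the coset. Such a polynomial is determined by its values at the points where all $m_i$ are large. This gives uniqueness, and shows that $P_{g,n}$ inherits the symmetry and the vanishing of $p_{g,n}$. Parts (a) and (c) follow.

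Now let the coset be admissible and let $|k|=\delta$. Only the term of (8) indexed by $k$ contains the monomial $m_1^{k_1}\cdots m_n^{k_n}$. In that term the $\psi$-monomial already has top degree, so the coefficient is

$$
r^{-\delta}\;T_{g,n}(b)\int_{\overline M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.
$$

By (1), $|b|\equiv|m|-n-\delta\equiv g-1\pmod r$. Lemma 2 therefore gives $r^{-\delta}T_{g,n}(b)=r^{g-\delta}=r^{3-2g-n}$, as required. Finally, the degree is exactly $\delta$ by the classical value $\int_{\overline M_{g,n}}\psi_1^{\delta}=1/(24^g\,g!)\ne0$ (see [FaP]). This proves (b). ∎

## 4. Two checks

Neither check is used in the proof.

**Genus one, any $N$.** Take $n=1$ and $m+N=rd+1$ with $d\ge1$. The standard degree zero value is $\langle\omega\rangle_{1,0}=-\binom r2/24$, so (8) gives

$$
p_{1,1}(m)=-\frac1{24}\binom r2+\frac{rd}{24}=\frac{r(2d-N)}{48}.
$$

Since $c(m)=d!^{\,r}/d^{N-1}$, this agrees with [Z, Theorem 0].

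**The line, any $g\ge1$.** Put $S(z)=\sinh(z/2)/(z/2)$. The one-point formula of [OP] is

$$
\langle\tau_{2g-2+2d}(pt)\rangle_{g,d}=d!^{-2}\,[z^{2g}]\,S(z)^{2d-1}.
$$

It gives

$$
p_{g,1}(2\ell)=\prod_{j=0}^{g-2}(\ell-j)^2\cdot[z^{2g}]\,S(z)^{2\ell-2g+1}.
$$

This is a single polynomial for all $\ell\ge0$, including the range $2\ell<3g-1$. In terms of $m=2\ell$, its leading term is $2^{2-2g}m^{3g-2}/(24^g\,g!)$, in agreement with (b).
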